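\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsbsy,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,(\text{\rm mod}\,\,#1)}
\DeclareMathOperator{\ord}{ord}

\def\bfa{{\mathbf a}}\def\bfb{{\mathbf b}}\def\bfe{{\mathbf e}}
\def\bfi{{\mathbf i}}\def\bfm{{\mathbf m}}\def\bfn{{\mathbf n}}
\def\bfu{{\mathbf u}}\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}
\def\bfz{{\mathbf z}}\def\bfT{{\mathbf T}}\def\bfzero{{\mathbf 0}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\bfmu{{\boldsymbol\mu}}\def\bfnu{{\boldsymbol\nu}}
\def\bftet{{\boldsymbol\theta}}\def\bfxi{{\boldsymbol\xi}}
\def\calB{{\mathcal B}}\def\calC{{\mathcal C}}
\def\calE{{\mathcal E}}\def\calV{{\mathcal V}}
\def\dbN{{\mathbb N}}\def\dbZ{{\mathbb Z}}
\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}
\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
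\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[The Hilbert-Kamke problem]{The Hilbert-Kamke problem\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We determine asymptotically the number of summands required in the $d$-dimensional Hilbert-Kamke problem of large degree $k$. It is $(2^d-1+o(1))2^k$ when the degree is bounded in each variable separately, and $(\kappa_d+o(1))2^k$, with $\kappa_d\asymp 2^{d/2}$, when the total degree is bounded.\end{abstract}
\maketitle

\section{Introduction} The Hilbert-Kamke problem asks for $s$ natural numbers whose first $k$ power sums take prescribed large values, these values being subject only to the natural conditions of size and divisibility. It has long been known that a number of summands bounded in terms of $k$ will suffice (see \cite{Kam1921,Mar1937}). In contrast with Waring's problem, this number is exponentially large, and the prime $2$ is responsible. Arkhipov \cite{Ark1984} showed that it is $2^{k+o(k)}$, and Mit'kin \cite{Mit1987,Mit1988} went on to prove that for $k\ge 12$ it is equal to $\sum_{2^h\le k}2^h(2^{[k/2^h]}-1)$. The corresponding problem for lattice points in $d$ dimensions is the multidimensional additive problem of Arkhipov, Chubarikov and Karatsuba (see \cite[Chapter 8]{ACK2004}). Its analytic side is well understood. For fixed $d$, the available mean value estimates (see \cite{ACK2004,GZ2019,PPW2013}) yield an asymptotic formula for the number of representations once $s$ exceeds a power of $k$. Such a formula guarantees a representation only when the singular series is positive, however, and we know of no dimension $d\ge 2$ in which the number of summands needed for this has been determined asymptotically. In this paper we obtain such a conclusion in every dimension.

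Let $k\ge 2$ and $d\ge 1$. When $\bfi\in \dbN_0^d$, put $\bfx^\bfi=x_1^{i_1}\cdots x_d^{i_d}$ and $|\bfi|=i_1+\ldots +i_d$, and let $\|\bfi\|$ denote either $\|\bfi\|_1=|\bfi|$ or $\|\bfi\|_\infty=\max_l i_l$. We consider the system
\begin{equation}\label{1.1}
\bfx_1^\bfi+\ldots +\bfx_s^\bfi=n_\bfi\quad (1\le \|\bfi\|\le k),
\end{equation}
and write $r$ for the number of its equations. A solution is \emph{non-singular} when the Jacobian matrix has rank $r$ there. We call $\bfn$ \emph{admissible} when it lies in the subgroup of $\dbZ^r$ generated by the vectors $(\bfx^\bfi)_\bfi$ with $\bfx\in \dbZ^d$, as it must if (\ref{1.1}) is to have an integral solution. Let $\Omega_s$ be the open set of those right hand sides in $\dbR^r$ for which there is a non-singular solution with $\bfx_j\in (0,1)^d$. We say that $s$ summands \emph{suffice} when $\Omega_s$ is non-empty and, for each compact set $\calC\subset \Omega_s$ and all large enough $P$, the system (\ref{1.1}) is soluble with $\bfx_j\in \dbN^d$ for every admissible $\bfn$ satisfying $(n_\bfi P^{-|\bfi|})_\bfi\in \calC$. Finally, we denote by $G_1(k,d)$ or $G_\infty(k,d)$, according to the norm in use, the least integer $G$ such that $s$ summands suffice whenever $s\ge G$.

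\begin{theorem}\label{theorem1.1} Let $d$ be a fixed natural number. Then as $k\to \infty$, one has
$$G_\infty(k,d)\sim (2^d-1)2^k\quad \text{and}\quad G_1(k,d)\sim \kappa_d2^k,$$
where the constants $\kappa_d$ satisfy $\kappa_1=1$, $\kappa_2=2$ and $\kappa_d\asymp 2^{d/2}$.
\end{theorem}

The constant $\kappa_d$ is the covering radius of an explicit simplex. Put $\calV=\{0,1\}^d\setminus \{\bfzero\}$, and define the linear map $L:\dbR^\calV\to \dbR^\calV$ by
$$L(\bfmu)_\bfu=\sum_{\substack{\bfa\in \calV\\ \bfa\cdot \bfu\ \text{odd}}}\mu_\bfa\quad (\bfu\in \calV).$$
Then $\kappa_d$ is the least real number $\kappa$ for which every point of $\dbR^\calV$ is congruent modulo $1$ to some $L(\bfmu)$ with $\mu_\bfa\ge 0$ $(\bfa\in \calV)$ and $\sum \mu_\bfa\le \kappa$.

We encode a set of summands as a polynomial whose exponents are those summands, and compare its $p$-adic behaviour at $1$ with that at nearby points. This device is familiar from the work of Arkhipov and Karatsuba \cite{AK1981} and Lewis and Montgomery \cite{LM1983} on zeros of $p$-adic forms, and the $2$-adic obstruction that we meet is, when $d=1$, that of Arkhipov \cite{Ark1984}. The main task is to show that once the summands have been correctly distributed modulo $2$, all the remaining congruence conditions can be met at a much smaller cost. Our argument is uniform in $d$, and gives the following more precise result.

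\begin{theorem}\label{theorem1.2} Let $k\ge 2$ and $d\ge 1$, and write $R=\binom{k+d}{d}$. Then one has
\begin{equation}\label{1.2}
G_\infty(k,d)=(2^d-1)2^k+O\bigl( (kd)^{17}(k+2)^d3^{k/2}\bigr) .
\end{equation}
When $d\le k$, one has
\begin{equation}\label{1.3}
G_1(k,d)=\kappa_d2^k+O\bigl( k^{19}(R+2^{k+d/2-k/250})\bigr) ,
\end{equation}
and when $d>k$, one has $G_1(k,d)\ll k^{19}R$. Moreover $\kappa_1=1$, $\kappa_2=2$ and $\kappa_d\asymp 2^{d/2}$. All of the implicit constants here are absolute.
\end{theorem}

For fixed $d$ both error terms are $o(2^k)$, so Theorem \ref{theorem1.1} is a consequence of Theorem \ref{theorem1.2}. The latter also reveals a change of behaviour when $d$ grows with $k$. On putting $\eta(\beta)=(1+\beta)\log_2(1+\beta)-\beta\log_2\beta$, one has the standard bounds
\begin{equation}\label{1.4}
(k+d+1)^{-1}2^{k\eta(d/k)}\le R\le 2^{k\eta(d/k)}.
\end{equation}
Let $\beta_0=0.3936\ldots$ be the root in $(0,1)$ of $\eta(\beta)=1+\beta/2$. Then the relation $G_1(k,d)\sim \kappa_d2^k$ holds uniformly for $d\le (\beta_0-\varepsilon)k$. Since $\Omega_s$ is empty when $sd<r$, we find on the other hand that
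$$R/d\ll G_1(k,d)\ll k^{19}R\quad (d\ge \beta_0k).$$
Thus the prime $2$ governs the problem up to the point $d=\beta_0k$, and the number of equations governs it thereafter. We have not tried to optimise the powers of $k$ in these estimates, and we do not evaluate $\kappa_d$ in closed form for $d\ge 3$.

We write $\dbN_0$ for the set of non-negative integers, $[\theta]$ for the integer part of $\theta$, and $e(\theta)$ for $e^{2\pi i\theta}$. The valuation $\ord$ on $\overline{\dbQ}_p$ is normalised by $\ord p=1$, and $\phi$ is Euler's function.

\section{The proof of Theorem \ref{theorem1.2}.}
We treat the two norms together as far as possible. Write $G$ for $G_1(k,d)$ or $G_\infty(k,d)$, and correspondingly put $D=k$ or $D=kd$, so that $D$ is the largest degree occurring in (\ref{1.1}). Let $\calE$ be the set of the $r+1$ vectors $\bfa\in \dbN_0^d$ with $\|\bfa\|\le k$.

Given a prime $p$, let $A$ be the quotient of $\dbZ_p[T_1,\ldots ,T_d]$ by the ideal generated by the monomials $\bfT^\bfi$ with $\|\bfi\|>k$. Put $z_l=1+T_l$, and when $w\in \dbN$, let $J_w$ be the ideal of $A$ generated by $z_1^w-1,\ldots ,z_d^w-1$. For $\bfx\in \dbZ_p^d$, we write
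$$\bfz^\bfx=\sum_{\bfi\in \calE}\binom{\bfx}{\bfi}\bfT^\bfi,\quad \text{where}\quad \binom{\bfx}{\bfi}=\prod_{l=1}^d\binom{x_l}{i_l}.$$
This agrees with the usual meaning when $\bfx\in \dbN_0^d$, and by continuity one has $\bfz^{\bfx+\bfy}=\bfz^\bfx\bfz^\bfy$. The polynomials $\binom{\bfx}{\bfi}$ with $1\le \|\bfi\|\le k$ span the same space over $\dbQ$ as the corresponding monomials. Hence (\ref{1.1}) is equivalent to the single equation
\begin{equation}\label{2.1}
\sum_{j=1}^s(\bfz^{\bfx_j}-1)=f,
\end{equation}
where the coefficients of $f=\sum_{1\le \|\bfi\|\le k}f_\bfi\bfT^\bfi$ are obtained from $\bfn$ by a fixed invertible rational linear map. The elements $\bfz^\bfa$ $(\bfa\in \calE)$ are related to the $\bfT^\bfa$ by an integral unitriangular matrix. They therefore form a basis of $A$, and $\bfn$ is admissible precisely when all of the $f_\bfi$ are integers.

Let $s_p$ be the least $s$ such that, for every $f\in J_1$, the equation (\ref{2.1}) has a non-singular solution with $\bfx_j\in \dbZ_p^d$. Since zero vectors may be appended to a solution, all larger values of $s$ share this property. Our bounds for $s_p$ rest on an interpolation lemma in one variable.

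\begin{lemma}\label{lemma2.1}
Let $q$ and $Q=p^t$ be powers of $p$ with $1\le q<Q$. Suppose that $n$ and $\gamma$ are natural numbers with $\gamma\ge t+n/\phi(pq)$. Then there is a polynomial $g\in \dbZ_p[T]$ for which
$$p^\gamma\bigl( (1+T)^q-1\bigr) \equiv \bigl( (1+T)^Q-1\bigr) g(T)\mmod{T^n}.$$
\end{lemma}

\begin{proof} One has
$$\frac{(1+T)^q-1}{(1+T)^Q-1}=\frac{q}{Q}\prod_\zeta \Bigl( 1+\frac{T}{1-\zeta}\Bigr)^{-1},$$
where $\zeta$ runs over the roots of unity with $\zeta^Q=1$ and $\zeta^q\ne 1$. Each has order at least $pq$, so that $\ord(1-\zeta)\le 1/\phi(pq)$. The coefficient of $T^m$ in this power series is thus a rational number of valuation at least $-t-m/\phi(pq)$. We obtain $g$ on multiplying by $p^\gamma$ and discarding the terms with $m\ge n$.
\end{proof}

From now on, we take $Q=p^t$ to be the least power of $p$ exceeding $2k$, so that $Q\le 2pk$. When $q>1$ is a power of $p$, put $\rho(q)=p^{1/\phi(q)}$. When $\bfa\in \dbN_0^d$ is non-zero, let $q(\bfa)$ be the least power of $p$ exceeding $\|\bfa\|_\infty$.

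\begin{lemma}\label{lemma2.2}
Suppose that $w=1$, or that $w=p=2$. Write $\overline \bfa$ for the least non-negative residue of $\bfa$ modulo $w$, and put
$$\calB_w=\{ \bfa\in \dbN_0^d:\|\bfa\|\le k+w-1\ \text{and}\ \bfa\ne \overline \bfa\} .$$
Then there are natural numbers $C_\bfa\le p^3Q\rho(q(\bfa))^{k-\|\bfa\|}$ such that every element of $J_w$ is congruent modulo $J_Q$ to a sum
$$\sum_{\bfa\in \calB_w}c_\bfa(\bfz^\bfa-\bfz^{\overline \bfa}),$$
in which the $c_\bfa$ are integers with $0\le c_\bfa<C_\bfa$.
\end{lemma}

\begin{proof} Write $v_\bfa=\bfz^\bfa-\bfz^{\overline \bfa}$, and let $\bfe_1,\ldots ,\bfe_d$ be the unit vectors. Since $T_l$ divides $z_l^w-1$, the ideal $J_w$ is spanned over $\dbZ_p$ by the elements $(z_l^w-1)\bfT^\bfb$ with $\bfb+\bfe_l\in \calE$. It is therefore also spanned by the elements $(z_l^w-1)\bfz^\bfb=v_{\bfb+w\bfe_l}-v_\bfb$, subject to the same condition, and hence by the $v_\bfa$ with $\bfa\in \calB_w$.

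Consider $\bfa\in \calB_w$. Choose $l$ with $a_l=\|\bfa\|_\infty$, and put $q=q(\bfa)/p$. Then $w\mid q$ and $q\le a_l\le k+1<Q$. We apply Lemma \ref{lemma2.1} with $n=k+1-\|\bfa\|+q$ and with $\gamma$ as small as is permitted, and we put $C_\bfa=p^\gamma$. Since $1+q\le 2\phi(pq)$, one has $\gamma\le t+3+(k-\|\bfa\|)/\phi(pq)$, which is the asserted bound for $C_\bfa$. Now let
$$F=(z_l^q-1)\bfT^{\bfa-q\bfe_l}.$$
With either norm one has $\|\bfa+(n-q)\bfe_l\|=k+1$, so that $T_l^n\bfT^{\bfa-q\bfe_l}$ vanishes in $A$. Lemma \ref{lemma2.1} therefore shows that $C_\bfa F\in J_Q$.

As a polynomial in $\bfz$, the element $F$ is the sum of $\bfz^\bfa$ and an integral combination of the proper divisors $\bfz^\bfb$ of $\bfz^\bfa$. It is divisible by $z_l^w-1$, and so it becomes zero when every exponent is reduced modulo $w$. Thus $F$ is the sum of $v_\bfa$ and an integral combination of elements $v_\bfb$ with $\bfb\in \calB_w$ and $|\bfb|<|\bfa|$. By subtracting a $\dbZ_p$-multiple of $C_\bfa F$, we may consequently replace the coefficient of $v_\bfa$ in any linear combination by an integer in $[0,C_\bfa)$, and the only other coefficients affected are those of the $v_\bfb$ with $|\bfb|<|\bfa|$. The lemma follows on treating the vectors $\bfa$ in order of decreasing $|\bfa|$.
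\end{proof}

We write $E_w(p)=\sum_{\bfa\in \calB_w}C_\bfa$. The error in $J_Q$ left by Lemma \ref{lemma2.2} can be removed with only $r+1$ further summands.

\begin{lemma}\label{lemma2.3}
For each $h\in J_Q$, there are vectors $\bfx_\bfa\in \dbZ_p^d$ $(\bfa\in \calE)$ with
$$\sum_{\bfa\in \calE}(\bfz^{\bfx_\bfa}-\bfz^\bfa)=h,$$
and such that any solution of (\ref{2.1}) which includes these vectors is non-singular.
\end{lemma}

\begin{proof} Put $U_l=z_l^Q-1$. For $1\le n\le k$ one has $\ord \binom{Q}{n}=t-\ord n$, whence $U_l\in pA$, and indeed $U_l\in 4A$ when $p=2$. Therefore $n^{-1}U_l^{n-1}\in pA$ for all $n\ge 2$. Since $\binom{y}{n}=\frac{y}{n}\binom{y-1}{n-1}$, the binomial expansion of $(1+U_l)^y$ shows that whenever $m\ge 0$ and $\bfy\in \dbZ_p^d$, one has
$$\bfz^{p^mQ\bfy}\equiv 1+p^m(y_1U_1+\ldots +y_dU_d)\mmod{p^{m+1}J_Q}.$$
In particular, if $\bfx_\bfa\equiv \bfa\mmod{Q}$, then $\bfz^{\bfx_\bfa}\equiv \bfz^\bfa\mmod{pA}$. Replacing each such $\bfx_\bfa$ by $\bfx_\bfa+p^mQ\bfy_\bfa$ thus alters $\sum \bfz^{\bfx_\bfa}$, modulo $p^{m+1}J_Q$, by
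$$p^m\sum_{l=1}^dU_l\sum_{\bfa\in \calE}y_{\bfa l}\bfz^\bfa .$$
Every element of $p^mJ_Q$ has this shape, because the $\bfz^\bfa$ span $A$. We start from $\bfx_\bfa=\bfa$, correct the error successively for $m=0,1,2,\ldots$, and obtain the required vectors in the limit.

The elements $\bfz^{\bfx_\bfa}$ again form a basis of $A$. The derivative of $\bfz^\bfx$ with respect to $x_l$ is $\bfz^\bfx\log z_l$, and in $A\otimes \dbQ_p$ the element $\log z_l$ is the product of $T_l$ and a unit. The derivatives at the points $\bfx_\bfa$ therefore span the $r$-dimensional space $J_1\otimes \dbQ_p$, and this proves the last assertion.
\end{proof}

\begin{lemma}\label{lemma2.4}
For every prime $p$ one has $s_p\le r+1+E_1(p)$. When $p>D^4$, one has in addition $s_p\le 5r+1$.
\end{lemma}

\begin{proof} In view of Lemma \ref{lemma2.3}, one has $s_p\le r+1+S$ provided that every element of $J_1$ is congruent modulo $J_Q$ to a sum of at most $S$ terms $\bfz^\bfx-1$. Indeed, it is enough to apply this hypothesis to $f-\sum_{\bfa\in \calE}(\bfz^\bfa-1)$. The first assertion thus follows from Lemma \ref{lemma2.2} with $w=1$.

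When $p>D^4$, we have $Q=p$. Also $z_l^p-1$ is the product of $pT_l$ and a unit of $A$, so that $J_Q=pJ_1$. It remains to solve the congruences
\begin{equation}\label{2.2}
\sum_{j=1}^{4r}\binom{\bfx_j}{\bfi}\equiv f_\bfi\mmod{p}\quad (1\le \|\bfi\|\le k).
\end{equation}
A non-trivial linear combination $\psi$ of the $\binom{\bfx}{\bfi}$ modulo $p$ is a non-constant polynomial of degree at most $D$. Choose a variable occurring in $\psi$. The leading coefficient with respect to this variable vanishes for a proportion at most $(D-1)/p$ of the values of the other variables, and for the remaining values we may apply Weil's bound $(D-1)p^{1/2}$ (see \cite{Wei1948}). Hence
$$\Bigl| p^{-d}\sum_{\bfx\bmod p}e(\psi(\bfx)/p)\Bigr| \le (D-1)(p^{-1}+p^{-1/2})\le Dp^{-1/2}<p^{-1/4}.$$
By orthogonality, the number of solutions of (\ref{2.2}) is at least $p^{4rd-r}(1-(p^r-1)p^{-r})$, and this is positive.
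\end{proof}

We turn to the prime $2$, which supplies the main term. Put $M=(2^d-1)(2^k-1)$ for the norm $\|\cdot\|_\infty$, and $M=\kappa_d2^k$ for the norm $\|\cdot\|_1$. By the orthogonality of characters, the map $L$ is invertible, and
\begin{equation}\label{2.3}
\mu_\bfa=-2^{1-d}\sum_{\bfu\in \calV}(-1)^{\bfa\cdot \bfu}L(\bfmu)_\bfu\quad (\bfa\in \calV).
\end{equation}

\begin{lemma}\label{lemma2.5}
Let $p=2$, and in the case of the norm $\|\cdot\|_1$ suppose that $d\le k$. Then one has $s_2\le M+r+1+E_2(2)$. Furthermore, if $s$ summands suffice, then $s\ge M-2^d$.
\end{lemma}

\begin{proof} For $\bfm\in \dbZ^\calV$, write $F_\bfm=\sum_{\bfa\in \calV}m_\bfa(\bfz^\bfa-1)$, and let $\Lambda$ be the group of those $\bfm$ with $F_\bfm\in J_2$. We first identify $\Lambda$. The ring $A/J_2$ is the quotient of the group ring $B=\dbZ_2[\bfz]/(z_1^2-1,\ldots ,z_d^2-1)$ by the ideal $\mathfrak a$ spanned by the $\bfT^\bfi$ with $\|\bfi\|>k$. In $B$ one has $T_l^{k+1}=(-2)^kT_l$. For the norm $\|\cdot\|_\infty$, it follows that $\mathfrak a=2^k(T_1,\ldots ,T_d)$, and hence that $\Lambda=2^k\dbZ^\calV$.

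For the norm $\|\cdot\|_1$, we embed $B$ in the ring of $\dbZ_2$-valued functions of $\bfu\in \{0,1\}^d$ by putting $z_l=(-1)^{u_l}$. Then $\bfT^\bfi$ becomes $(-2)^{|\bfi|}\prod_{i_l>0}u_l$. Since $d\le k$, every non-empty subset of $\{1,\ldots ,d\}$ is the support of some $\bfi$ with $|\bfi|=k+1$. Thus $\mathfrak a$ corresponds to the set of all functions that vanish at $\bfzero$ and take values in $2^{k+1}\dbZ_2$. The value of $F_\bfm$ at $\bfu\in \calV$ is $-2L(\bfm)_\bfu$, so that $\bfm\in \Lambda$ if and only if $L(\bfm)\equiv \bfzero\mmod{2^k}$. By (\ref{2.3}), every real vector satisfying this congruence is integral. In this case, therefore, one has $\Lambda=2^kL^{-1}(\dbZ^\calV)$.

We deduce in both cases that $2^kJ_1\subseteq J_2$, and that $\bfm\mapsto F_\bfm$ induces an isomorphism from $\dbZ^\calV/\Lambda$ onto $J_1/J_2$. In addition, each coset of $\Lambda$ in $\dbZ^\calV$ contains a vector with non-negative coordinates whose sum is at most $M$. This is clear in the first case, and in the second it follows from the definition of $\kappa_d$.

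Let the numbers $C_\bfb$ be those supplied by Lemma \ref{lemma2.2} with $w=2$. For $\bfa\in \{0,1\}^d$, let $N_\bfa$ be the sum of the $C_\bfb$ with $\overline \bfb=\bfa$. Given $f\in J_1$, we may choose $\bfm\in \dbZ^\calV$ with
$$f-F_\bfm\in J_2,\quad m_\bfa\ge N_\bfa\ \ (\bfa\in \calV)\quad \text{and}\quad \sum_{\bfa\in \calV}(m_\bfa-N_\bfa)\le M.$$
An application of Lemma \ref{lemma2.2} to $f-F_\bfm$ now gives
$$f\equiv \sum_{\bfa\in \calV}\Bigl( m_\bfa-\sum_{\overline \bfb=\bfa}c_\bfb\Bigr) (\bfz^\bfa-1)+\sum_{\bfb\in \calB_2}c_\bfb(\bfz^\bfb-1)\mmod{J_Q}.$$
The coefficients here are non-negative integers, and their sum is at most $N_\bfzero+\sum m_\bfa\le M+E_2(2)$. The bound for $s_2$ follows from Lemma \ref{lemma2.3}, as at the start of the proof of Lemma \ref{lemma2.4}.

Suppose next that $s$ summands suffice, and let $\calC$ be a closed ball of positive radius in $\Omega_s$. Take any $\bfm\in \dbZ^\calV$. The admissible vectors $\bfn$ for which $f\equiv F_\bfm\mmod{2^k}$ in (\ref{2.1}) form a coset of a lattice of rank $r$. For all large $P$, one of them therefore satisfies $(n_\bfi P^{-|\bfi|})_\bfi\in \calC$, and then (\ref{2.1}) has a solution with $\bfx_j\in \dbN^d$. Let $m'_\bfa$ be the number of indices $j$ with $\bfx_j\equiv \bfa\mmod{2}$. On reducing (\ref{2.1}) modulo $J_2$, we see that
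\begin{equation}\label{2.4}
\bfm'-\bfm\in \Lambda,\quad m'_\bfa\ge 0\ \ (\bfa\in \calV)\quad \text{and}\quad \sum_{\bfa\in \calV}m'_\bfa\le s.
\end{equation}
For the norm $\|\cdot\|_\infty$, the choice $\bfm=(-1,\ldots ,-1)$ gives $s\ge M$. For the norm $\|\cdot\|_1$, take an arbitrary $\bfmu\in \dbR^\calV$, put $m_\bfa=[2^k\mu_\bfa]$, and define $\bfmu'=\bfmu+2^{-k}(\bfm'-\bfm)$. By (\ref{2.4}), one has $L(\bfmu')\equiv L(\bfmu)\mmod{1}$, and the coordinates of $\bfmu'$ are non-negative with sum at most $2^{-k}(s+2^d)$. Hence $\kappa_d\le 2^{-k}(s+2^d)$, as required.
\end{proof}

In order to retain uniformity in $d$, we need to estimate the sums $E_w(p)$ with some care. Write $\Theta=R+2^{k+d/2-k/250}$.

\begin{lemma}\label{lemma2.6}
When $1\le \rho\le 1+d/k$, one has
\begin{equation}\label{2.5}
\sum_{|\bfa|\le k}\rho^{k-|\bfa|}\le (k+1)R.
\end{equation}
Also, when $d\le k$ and $q\ge 3$ is a prime power, one has
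\begin{equation}\label{2.6}
\sum_{\substack{|\bfa|\le k+1\\ \|\bfa\|_\infty<q}}\rho(q)^{k-|\bfa|}\ll k\Theta ,
\end{equation}
with an absolute implicit constant.
\end{lemma}

\begin{proof} The number of vectors $\bfa\in \dbN_0^d$ with $|\bfa|\le j$ is $\binom{j+d}{d}$, and the ratio of this number to its predecessor is $1+d/j$. For $j\le k$ it is therefore at most $R(1+d/k)^{j-k}$, and (\ref{2.5}) follows.

Put $\beta=d/k$ and $\rho=\rho(q)$. The sum in (\ref{2.6}) is at most
\begin{equation}\label{2.7}
\rho^k(1+\rho^{-1}+\ldots +\rho^{1-q})^d\le 2^{k\ell(\beta)},
\end{equation}
where
$$\ell(\beta)=\begin{cases} 0.80+0.94\beta,&\text{when $q=3$,}\\
0.59+1.39\beta,&\text{when $q=4$ or $5$.}\end{cases}$$
When $q\ge 7$, one has $\rho\le \rho_0$, where $\rho_0=7^{1/6}<1.39$. The terms with $|\bfa|=k+1$ contribute at most $\binom{k+1+d}{d}\le 2R$, and the others contribute at most $\rho_0^k(1-1/\rho_0)^{-d}\le 2^{k\ell(\beta)}$, where now $\ell(\beta)=0.468+1.853\beta$. In all three cases one has $\ell(\beta)\le 1+\beta/2-1/250$ for $\beta\le 0.39$, and this proves (\ref{2.6}) in that range.

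Suppose then that $0.39<\beta\le 1$. When $q\ge 7$, we may apply (\ref{2.5}) to the terms with $|\bfa|\le k$. When $q\le 5$, we note that $\ell(0.39)<1.18<\eta(0.39)$ and $\ell(1)<2=\eta(1)$. Since $\eta$ is concave, it follows that $\ell(\beta)\le \eta(\beta)$. By (\ref{1.4}) and (\ref{2.7}), the sum in (\ref{2.6}) is then at most $(2k+1)R$.
\end{proof}

The passage from local to global solubility is a standard application of the circle method.

\begin{lemma}\label{lemma2.7}
Suppose that $s\ge 2(r+1)(D+1)$, and that $s\ge s_p$ for every prime $p$. Then $s$ summands suffice.
\end{lemma}

\begin{proof} In this proof, implicit constants may depend on $s$, $k$, $d$ and $\varepsilon$, and $\bfi$ runs over the vectors with $1\le \|\bfi\|\le k$. Since non-singular $p$-adic solutions exist, some $r\times r$ minor of the Jacobian matrix of (\ref{1.1}) is a non-zero polynomial. Thus $\Omega_s$ is non-empty. Put $K=\sum_\bfi|\bfi|$ and $\psi(\bfx;\bfalp)=\sum_\bfi\alpha_\bfi\bfx^\bfi$, and write
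$$F(\bfalp)=\sum_{1\le x_1,\ldots ,x_d\le P}e(\psi(\bfx;\bfalp)).$$
The number $\mathcal N$ of solutions of (\ref{1.1}) with $\bfx_j\in \dbN^d\cap [1,P]^d$ is the integral of $F(\bfalp)^se(-\bfalp\cdot \bfn)$ over $(\dbR/\dbZ)^r$.

We use two results of Parsell, Prendiville and Wooley. Our monomials form a reduced translation-dilation invariant system of rank $r$, degree $D$ and weight $K$, so \cite[Theorem 2.1]{PPW2013} gives
\begin{equation}\label{2.8}
\int_{(\dbR/\dbZ)^r}|F(\bfalp)|^{2r(D+1)}\,{\rm d}\bfalp\ll P^{2r(D+1)d-K+\varepsilon}.
\end{equation}
Next fix $\sigma>0$ sufficiently small in terms of $k$ and $d$, and put $W=P^{D\sigma}$. Define the major arcs to be the disjoint boxes $|\alpha_\bfi-a_\bfi/q|\le WP^{-|\bfi|}$, with $1\le q\le W$ and $(q,\bfa)=1$. By \cite[Theorem 1.3]{PPW2013}, applied in degree $D$ with any additional coefficients equal to zero, one has $|F(\bfalp)|\le P^{d-\sigma/2}$ outside the major arcs when $P$ is large. In view of (\ref{2.8}), the contribution of these points to $\mathcal N$ is $o(P^{sd-K})$.

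The major arcs have measure $O(W^{2r+1}P^{-K})$. On putting $\beta_\bfi=P^{|\bfi|}(\alpha_\bfi-a_\bfi/q)$ and sorting $\bfx$ into residue classes modulo $q$, one finds that on these arcs
$$F(\bfalp)=P^dS(q,\bfa)v(\bfbet)+O(P^{d-1}W^2),$$
where
$$S(q,\bfa)=q^{-d}\sum_{\bfx\bmod q}e(\psi(\bfx;\bfa)/q)\quad \text{and}\quad v(\bfbet)=\int_{[0,1]^d}e(\psi(\bfxi;\bfbet))\,{\rm d}\bfxi .$$
Here one has $S(q,\bfa)\ll q^{\varepsilon-1/D}$ and $v(\bfbet)\ll (1+\max |\beta_\bfi|)^{\varepsilon-1/D}$ (see \cite[Chapters 1 and 2]{ACK2004}). Since $s/D>2r+2$, the singular series and singular integral converge absolutely. Writing $\bfnu=(n_\bfi P^{-|\bfi|})_\bfi$, we obtain
$$\mathcal N=P^{sd-K}\bigl( \grS(\bfn)\grJ(\bfnu)+o(1)\bigr) ,$$
uniformly in $\bfn$, where
$$\grJ(\bfnu)=\int_{\dbR^r}v(\bfbet)^se(-\bfbet\cdot \bfnu)\,{\rm d}\bfbet ,$$
and $\grS(\bfn)$ is the product over all primes of the factors
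$$\chi_p(\bfn)=\sum_{h=0}^\infty \sum_{\substack{\bfa\bmod p^h\\ (p^h,\bfa)=1}}S(p^h,\bfa)^se(-\bfa\cdot \bfn/p^h)=1+O(p^{-2}).$$

By Fourier inversion, the function $\grJ$ is a continuous density for the image of Lebesgue measure on $[0,1]^{sd}$ under the left hand side of (\ref{1.1}). The implicit function theorem shows that it is positive on $\Omega_s$, and hence bounded away from zero on each compact subset. In the same way, the function $\chi_p$ is a continuous density on $\dbZ_p^r$ for the image of Haar measure on $\dbZ_p^{sd}$, and is positive wherever there is a non-singular solution. Since $s\ge s_p$, it is bounded away from zero on the compact set of vectors $\bfn$ corresponding to $f\in J_1$. Thus $\grS(\bfn)\gg 1$ uniformly for admissible $\bfn$, and the lemma follows.
\end{proof}

Our last lemma concerns the constants $\kappa_d$. Its upper bound combines a theorem of Spencer \cite{Spe1985} with the rounding argument of Lov\'asz, Spencer and Vesztergombi \cite{LSV1986}.

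\begin{lemma}\label{lemma2.8}
One has $\kappa_1=1$, $\kappa_2=2$ and $\frac{1}{2}2^{d/2}\le \kappa_d\ll 2^{d/2}$.
\end{lemma}

\begin{proof} When $d=1$ the map $L$ is the identity, and so $\kappa_1=1$. When $d=2$, the vectors $L(\bfmu)$ with $\mu_\bfa\ge 0$ and $\sum \mu_\bfa\le \kappa$ are the triples of side lengths of triangles, possibly degenerate, of perimeter at most $2\kappa$. Suppose that $1>\theta_1\ge \theta_2\ge \theta_3\ge 0$. If $\theta_1\le \theta_2+\theta_3$, then these numbers are the sides of a triangle of perimeter less than $3$. If not, then $\theta_1$, $\theta_2+1$ and $\theta_3+1$ are the sides of a triangle of perimeter less than $4$. Thus $\kappa_2\le 2$. For small $\varepsilon>0$, the triple $(1-\varepsilon,\frac{1}{2}-\varepsilon,\frac{1}{2}-\varepsilon)$ violates the triangle inequality, and continues to do so if $1$ is added to any single coordinate. Hence $2\kappa_2\ge 4-3\varepsilon$, and so $\kappa_2=2$.

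In general, put $N=2^d$. The matrix $L^{\rm T}L$ has entries $N/2$ on the diagonal and $N/4$ elsewhere, whence $|\det L|=2^{1-N}N^{N/2}$. A set which meets every class modulo $1$ has volume at least $1$, and therefore
$$\kappa_d^{N-1}\ge (N-1)!\,2^{N-1}N^{-N/2}\ge (2\sqrt{N}/e)^{N-1}N^{-1/2}.$$
Since $N\le 2^{N-1}$, we obtain $\kappa_d\ge \sqrt{2N}/e>\frac{1}{2}\sqrt{N}$.

Spencer's theorem provides an absolute constant $C$ with the following property. For any real $n\times n$ matrix $H$ with entries in $[-1,1]$, there is a vector $\bfy\in \{\pm 1\}^n$ with $\|H\bfy\|_\infty\le C\sqrt{n}$. Let $H$ have entries $(-1)^{\bfa\cdot \bfu}$ $(\bfa,\bfu\in \calV)$, and suppose that $\bftet\in 2^{-m}\dbZ^\calV$ with $m\ge 1$. We apply the theorem after replacing by zero those columns for which $2^m\theta_\bfu$ is even. This yields $\bfy\in \{0,\pm 1\}^\calV$ with $\|H\bfy\|_\infty\le C\sqrt{N}$ and $\bftet-2^{-m}\bfy\in 2^{1-m}\dbZ^\calV$. By iterating, we find a vector $\bftet'\equiv \bftet\mmod{1}$ in $[-1,1]^\calV$ with $\|H\bftet'\|_\infty\le C\sqrt{N}$. By compactness, such a vector exists for every $\bftet\in \dbR^\calV$.

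It follows from (\ref{2.3}) that the coordinates of $L^{-1}(\bftet')$ are at most $2C/\sqrt{N}$ in absolute value. Add $2\lambda/N$ to each of them, where $\lambda=[C\sqrt{N}]+1$. The new coordinates are non-negative with sum at most $4C\sqrt{N}+2$, and each coordinate of the image under $L$ has increased by the integer $\lambda$. Hence $\kappa_d\le 4C\sqrt{N}+2$.
\end{proof}

It remains to assemble these estimates. By Lemma \ref{lemma2.7}, we have
\begin{equation}\label{2.9}
G\le \max \Bigl\{ 2(r+1)(D+1),\ \sup_p s_p\Bigr\} .
\end{equation}
Lemma \ref{lemma2.4} shows that $s_p\le 5r+1$ for $p>D^4$, and for all other primes one has $p^3Q\le 2D^{17}$.

Consider first the norm $\|\cdot\|_1$ with $d>k$. Since $\rho(q)\le 2$ for every prime power $q$, it follows from (\ref{2.5}) that $E_1(p)\ll k^{18}R$ for $p\le k^4$. The bound claimed for $G_1(k,d)$ is then a consequence of Lemma \ref{lemma2.4} and (\ref{2.9}).

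In the remaining cases, let $E$ be the largest of $E_2(2)$ and the numbers $E_1(p)$ with $3\le p\le D^4$. Lemmata \ref{lemma2.4} and \ref{lemma2.5} combine with (\ref{2.9}) to give
$$M-2^d\le G\le M+E+O(rD).$$
Every vector $\bfa$ occurring in the sums that define $E$ satisfies $q(\bfa)\ge 3$, and so $\rho(q(\bfa))\le \sqrt{3}$. For the norm $\|\cdot\|_\infty$, each sum has at most $(k+2)^d$ terms. Thus $E\le 2(kd)^{17}(k+2)^d3^{k/2}$, and we arrive at (\ref{1.2}). For the norm $\|\cdot\|_1$ with $d\le k$, the number $q(\bfa)$ takes $O(k)$ values in each sum, and hence (\ref{2.6}) gives $E\ll k^{19}\Theta$. Since $2^d\le R$ in this case, we obtain (\ref{1.3}). The assertions concerning $\kappa_d$ are contained in Lemma \ref{lemma2.8}, and so Theorem \ref{theorem1.2} is proved.

\begin{thebibliography}{99}

\bibitem{Ark1984} G. I. Arkhipov, \emph{On the Hilbert-Kamke problem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 3--52.

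\bibitem{ACK2004} G. I. Arkhipov, V. N. Chubarikov and A. A. Karatsuba, \emph{Trigonometric sums in number theory and analysis}, Walter de Gruyter, Berlin, 2004.

\bibitem{AK1981} G. I. Arkhipov and A. A. Karatsuba, \emph{Local representation of zero by a form}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 948--961.

\bibitem{GZ2019} S. Guo and R. Zhang, \emph{On integer solutions of Parsell-Vinogradov systems}, Invent. Math. \textbf{218} (2019), 1--81.

\bibitem{Kam1921} E. Kamke, \emph{Verallgemeinerungen des Waring-Hilbertschen Satzes}, Math. Ann. \textbf{83} (1921), 85--112.

\bibitem{LM1983} D. J. Lewis and H. L. Montgomery, \emph{On zeros of $p$-adic forms}, Michigan Math. J. \textbf{30} (1983), 83--87.

\bibitem{LSV1986} L. Lov\'asz, J. Spencer and K. Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. \textbf{7} (1986), 151--160.

\bibitem{Mar1937} K. K. Mardzhanishvili, \emph{On the simultaneous representation of $n$ numbers by sums of complete first, second, \ldots, $n$-th powers}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{1} (1937), 609--631.

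\bibitem{Mit1987} D. A. Mit'kin, \emph{An estimate for the number of terms in the Hilbert-Kamke problem}, Math. USSR-Sb. \textbf{57} (1987), 561--590.

\bibitem{Mit1988} D. A. Mit'kin, \emph{An estimate for the number of terms in the Hilbert-Kamke problem. II}, Math. USSR-Sb. \textbf{60} (1988), 339--346.

\bibitem{PPW2013} S. T. Parsell, S. M. Prendiville and T. D. Wooley, \emph{Near-optimal mean value estimates for multidimensional Weyl sums}, Geom. Funct. Anal. \textbf{23} (2013), 1962--2024; arXiv:1205.6331.

\bibitem{Spe1985} J. Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\bibitem{Wei1948} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
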